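\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate{label=$(\roman*)$,itemsep=3pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title[The finer limit circle/limit point classification]{A short proof of the finer limit circle/limit point classification for Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piorkowski and Stanfill characterized the nonoscillatory Sturm--Liouville endpoints with trace class resolvents in six equivalent ways and classified them by a regularization index. We give a short proof of their equivalence theorem, without its discreteness assumption, using a single positive Green's kernel and its factorization $G=K^*K$. The same kernel identifies the index as the least $n$ for which $\int v\,G^nv\,r\,dx$ is finite, where $v$ is a nonprincipal solution. The description of the limit circle case and the stability of the index follow at once, and the behavior under Darboux transforms follows by exchanging $K^*K$ with $KK^*$.
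\end{abstract}

\maketitle

\section{Introduction}

Weyl's alternative divides the endpoints of a Sturm--Liouville expression
\begin{equation}\label{SL}
\tau=\frac{1}{r(x)}\Big[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\Big],\qquad x\in(a,b)\subseteq\R,
\end{equation}
into two classes, limit circle and limit point. Piorkowski and Stanfill \cite{PS} refined this division for nonoscillatory endpoints. Their central theorem \cite[Thm.~4.2]{PS} lists six equivalent conditions on an endpoint. It says in essence that the resolvents are trace class exactly when the product of a principal and a nonprincipal solution is integrable against $r$, and exactly when the endpoint asymptotics of these solutions do not depend on the spectral parameter. On this theorem they build the regularization index $\ell_a\in\N_0\cup\{\infty\}$. The index vanishes precisely in the limit circle case, is stable under a natural class of perturbations, and counts the Darboux transforms needed to reach the limit circle case.

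Our aim is a simpler proof of the equivalence theorem and of these properties of the index, in their original generality. The argument in \cite{PS} first constructs an entire principal solution, using vector-valued holomorphic functions and analytic continuation. It then obtains the trace class property from regular approximations, eigenvalue inequalities and a convergence theorem for eigenvalues. The results on the index rest on monotonicity properties of the Taylor coefficients of an entire nonprincipal solution and, for Darboux transforms, on a special normalization of that solution which has to be followed through each transform.

All of this can be replaced by the positive kernel
\[
G(x,t)=u(\min\{x,t\})\,v(\max\{x,t\}),
\]
formed from a principal solution $u$ and a nonprincipal solution $v$ at one value of the spectral parameter. A geometric series in $G$ compares solutions at different values. The factorization $G=K^*K$ turns the trace class property into the finiteness of a Hilbert--Schmidt norm. The index is read off from the moments $\int v\,G^nv\,r\,dx$, and a Darboux transform shifts these moments by one place. The moments also answer \cite[Open Problem~6.5]{PS}; see Corollary \ref{CorL2}.

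\medskip

Several ingredients come from earlier work. Lemma \ref{LemHW} is the asymptotic integration theorem of Hartman and Wintner \cite[Sect.~XI.9]{Ha}, which we reprove in a few lines. The use of L'H\^opital's rule and the Lagrange identity in Theorem \ref{TFAE} follows \cite{PS}. The trace formula behind Lemma \ref{LemK} is classical for Krein strings; see \cite{KK} and \cite[Sect.~3]{Ko}. Alternating applications of $K$ and $K^*$ are the iterated integrals by which Winkler and Woracek \cite{WW} and Langer and Woracek \cite{LW} compute their index $\Delta$. The moment formula for $\ell_a$ is a variant, with positive integrands, of \cite[Prop.~6.4]{PS}; here it is proved first and the rest is deduced from it. Exchanging $K^*K$ and $KK^*$ is the commutation method \cite{De} applied to inverses, and corresponds to passing to the dual string. Finally, Fucci, Piorkowski and Stanfill \cite{FPS} have extended the asymptotic part of \cite[Thm.~4.2]{PS} to all Schatten classes by means of Hadamard factorization. We need no theory of entire functions, and no result of \cite{PS} enters our proofs. The applications in \cite{PS} to eigenvalue asymptotics and Weyl $m$-functions are not treated here.

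\medskip

The sections are arranged as follows:
\begin{itemize}[leftmargin=*]
\item Section \ref{SectSetting} fixes the hypotheses, lists the textbook facts we use, and compares ratios of solutions.
\item Section \ref{SectGreen} contains three short lemmas on the kernel $G$.
\item Section \ref{SectTFAE} completes the proof of the main result, Theorem \ref{TFAE}, which contains \cite[Thm.~4.2]{PS}.
\item Section \ref{SectIndex} derives the moment formula for the index, and from it \cite[Thms.~5.4, 6.1]{PS}.
\item Section \ref{SectDarboux} treats Darboux transforms and recovers \cite[Thms.~9.1, 9.2, Cor.~9.3]{PS}.
\end{itemize}

\section{The trace class and integrability conditions}\label{SectSetting}

The following assumption is in force throughout.

\begin{hypothesis}\label{HypCoef}
The functions $p,q,r$ in \eqref{SL} are real-valued and measurable, $p,r>0$ a.e., and $1/p,\,q,\,r\in L^1_{loc}((a,b))$.
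\end{hypothesis}

We work at the endpoint $a$; the endpoint $b$ is handled by reflection. Unless stated otherwise, limits and the symbols $O$, $o$ refer to $x\to a^+$, and $f\sim g$ means $f/g\to1$. We abbreviate $L^2_r=L^2((a,c);r\,dx)$, where $c\in(a,b)$. The Wronskian $W(f,g)=f\,pg'-pf'\,g$ obeys the Lagrange identity
\begin{equation}\label{Lagrange}
W(f,g)'=\big[(\tau f)g-f(\tau g)\big]r .
\end{equation}
A self-adjoint realization of $\tau|_{(a,c)}$ is a self-adjoint restriction of the maximal operator in $L^2_r$. Let $\Lambda$ be the set of $\lambda\in\R$ for which $\tau y=\lambda y$ is nonoscillatory at $a$. We use the following standard facts (see \cite[Ch.~XI]{Ha}, \cite{NZ}, \cite{Ze}, \cite{GNZ}).

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\lambda\in\Lambda$, then $(-\infty,\lambda]\subseteq\Lambda$, and $\tau y=\lambda y$ has a real \emph{principal} solution $u$, unique up to a factor, with $u=o(v)$ for every linearly independent real solution $v$. Such $v$ are called \emph{nonprincipal}. A nontrivial real solution $y$ is nonprincipal if and only if $1/(py^2)$ is integrable near $a$.
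\item\label{F2} The self-adjoint realizations of $\tau|_{(a,c)}$ are bounded below if and only if $\Lambda\neq\emptyset$. Whether they have trace class resolvents does not depend on the realization, on $c$, or on the point of the resolvent set.
\item\label{F3} The endpoint $a$ is limit circle if all solutions of $\tau y=zy$ lie in $L^2_r$ for one, and then for every, $z$. Otherwise it is limit point, and the single condition $f(c)=0$ defines a self-adjoint realization of $\tau|_{(a,c)}$.
\end{enumerate}

These are the two conditions to be compared.

\begin{hypothesis}\label{HypTrace}
The self-adjoint realizations of $\tau|_{(a,c)}$ are bounded below and have trace class resolvents.
\end{hypothesis}

\begin{hypothesis}\label{HypInt}
For some $\lambda\in\Lambda$, the function $uvr$ is integrable near $a$, where $u$ is a principal and $v$ a nonprincipal solution of $\tau y=\lambda y$.
\end{hypothesis}

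Since $u=o(v)$, Hypothesis \ref{HypInt} does not depend on the choice of $u$ and $v$, and it forces $u\in L^2_r$. It holds whenever $v\in L^2_r$.

We call $(u,v)$ a \emph{normalized pair at $\lambda$} if $u$ is principal, $v$ is nonprincipal and $W(v,u)=1$. Near $a$ we then have
\begin{equation}\label{quot}
\Big(\frac vu\Big)'=-\frac1{pu^2},\qquad \Big(\frac uv\Big)'=\frac1{pv^2},\qquad \frac vu\to+\infty .
\end{equation}
We use L'H\^opital's rule for locally absolutely continuous $f,g$ in the following form. Suppose that $g$ is strictly monotone and $f'=wg'$ a.e., where $w\to L\in[-\infty,\infty]$. If $|g|\to\infty$, or if $f,g\to0$, then $f/g\to L$.

\begin{lemma}\label{LemRatio}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be normalized pairs for two equations with the same coefficient $p$.
\begin{enumerate}
\item For $L\in\R\setminus\{0\}$, one has $u_1/u_2\to L$ if and only if $v_2/v_1\to L$.
\item If $W(v_2,u_1)$ has a limit in $[-\infty,\infty]$, then $v_2/v_1$ has the same limit.
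\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{quot},
\[
\Big(\frac{v_2}{u_2}\Big)'=\frac{u_1^2}{u_2^2}\Big(\frac{v_1}{u_1}\Big)',\qquad
\Big(\frac{u_1}{v_1}\Big)'=\frac{v_2^2}{v_1^2}\Big(\frac{u_2}{v_2}\Big)',\qquad
\Big(\frac{v_2}{u_1}\Big)'=W(v_2,u_1)\Big(\frac{v_1}{u_1}\Big)'.
\]
If either ratio in $(i)$ tends to $L$, then L'H\^opital's rule, applied to the first or the second identity, shows that the product of the two ratios tends to $L^2$. This proves $(i)$. The third identity gives $(ii)$.
\end{proof}

\section{Properties of the Green's kernel}\label{SectGreen}

Fix $\lambda\in\Lambda$. We call $(u,v,c)$ \emph{admissible} if $(u,v)$ is a normalized pair at $\lambda$, $u>0$ on $(a,c]$, and $v>0$ on $(a,c)$. Up to a common change of sign, every normalized pair is admissible for $c$ close to $a$. The function $s=v/u$ is decreasing by \eqref{quot}, so
\begin{equation}\label{kernel}
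G(x,t):=u(\min\{x,t\})\,v(\max\{x,t\})=u(x)u(t)\min\{s(x),s(t)\}.
\end{equation}
For $x\in(a,c)$ we write $Gf(x)=\int_a^cG(x,t)f(t)r(t)\,dt$.

\begin{lemma}\label{LemG}
Let $(u,v,c)$ be admissible and let $f$ be measurable.
\begin{enumerate}
\item If $f\geq0$, then $Gf(x)/u(x)$ increases to $\int_a^cvfr\,dt\in[0,\infty]$ as $x\to a^+$.
\item If $M=\int_a^cu|f|r\,dt<\infty$, then $|Gf|\leq Mv$, $Gf=o(v)$, and $(\tau-\lambda)Gf=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{kernel},
\[
\frac{Gf(x)}{u(x)}=\int_a^c\min\{s(x),s(t)\}\,ufr\,dt,\qquad
\frac{Gf(x)}{v(x)}=\int_a^c\min\Big\{1,\frac{s(t)}{s(x)}\Big\}\,ufr\,dt .
\]
As $s(x)$ increases to $\infty$, monotone convergence gives $(i)$. The second formula gives the bound in $(ii)$ and, by dominated convergence, $Gf=o(v)$. For the last claim, differentiate $Gf=v\int_a^xufr\,dt+u\int_x^cvfr\,dt$ and use $W(v,u)=1$.
\end{proof}

\begin{lemma}\label{LemHW}
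Let $(u,v,c)$ be admissible, and let $V$ be real-valued with $Vr\in L^1_{loc}((a,b))$ and $\int_a^c|V|uvr\,dt<\infty$. Then $(\tau+V)y=\lambda y$ is nonoscillatory at $a$ and has a normalized pair $(\widetilde u,\widetilde v)$ with $\widetilde u\sim u$ and $\widetilde v\sim v$.
\end{lemma}

\begin{proof}
Decrease $c$ until $\varepsilon=\int_a^c|V|uvr\,dt<1$. Put $y_0=v$ and $y_{n+1}=-G(Vy_n)$. Lemma \ref{LemG}\,$(ii)$ gives $|y_n|\leq\varepsilon^nv$, so $\widetilde v=\sum_{n\geq0}y_n$ converges and satisfies $\widetilde v=v-G(V\widetilde v)$. By the same lemma, $\widetilde v$ solves the perturbed equation and $\widetilde v\sim v$. Hence $\widetilde v$ has no zeros near $a$, and it is nonprincipal by \ref{F1}. Complete it to a normalized pair and apply Lemma \ref{LemRatio}\,$(i)$.
\end{proof}

If $u>0$ on $(a,c]$, then the choice
\begin{equation}\label{Dirichlet}
v(x)=u(x)\int_x^c\frac{d\xi}{p(\xi)u(\xi)^2}
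\end{equation}
is admissible and has $v(c)=0$. In this case $G$ factorizes. Let $K$ be the integral operator from $L^2_r$ to $L^2((a,c);d\xi/p)$ with kernel $k(\xi,t)=u(t)/u(\xi)$ for $t<\xi$ and $k(\xi,t)=0$ otherwise, that is,
\begin{equation}\label{DefK}
Kf(\xi)=\frac1{u(\xi)}\int_a^\xi ufr\,dt .
\end{equation}
For $a\leq\alpha<c$, let $\chi_\alpha$ denote multiplication by the indicator function of $(\alpha,c)$.

\begin{lemma}\label{LemK}
Let $v$ be given by \eqref{Dirichlet}. If $\int_\alpha^cuvr\,dt<\infty$, then $K\chi_\alpha$ is a Hilbert--Schmidt operator and
\[
\chi_\alpha G\chi_\alpha=(K\chi_\alpha)^*(K\chi_\alpha),\qquad \Tr(\chi_\alpha G\chi_\alpha)=\int_\alpha^cuvr\,dt .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{factor}
\int_a^ck(\xi,x)k(\xi,t)\frac{d\xi}{p(\xi)}=u(x)u(t)\int_{\max\{x,t\}}^c\frac{d\xi}{p(\xi)u(\xi)^2}=G(x,t).
\end{equation}
Setting $x=t$ and integrating against $r$ over $(\alpha,c)$ shows that the squared Hilbert--Schmidt norm of $K\chi_\alpha$ is $\int_\alpha^cuvr\,dt$. The factorization is \eqref{factor} combined with Fubini's theorem.
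\end{proof}

\section{The equivalence theorem}\label{SectTFAE}

We can now prove the main result. In \cite[Thm.~4.2]{PS} it is stated under a discreteness assumption on the spectrum, with $\Lambda=\R$ and with normalized pairs that are entire in $z$. That statement is a special case of the following one.

\begin{theorem}\label{TFAE}
Assume Hypothesis \ref{HypCoef} and $\Lambda\neq\emptyset$. For each $z\in\Lambda$ let $(u_z,v_z)$ be any normalized pair at $z$. The following conditions are equivalent:
\begin{enumerate}
\item Hypothesis \ref{HypInt} holds;
\item $u_{z_1}/u_{z_2}$ has a limit in $\R\setminus\{0\}$ for all $z_1,z_2\in\Lambda$;
\item $W(v_{z_2},u_{z_1})$ has a limit in $\R\setminus\{0\}$ for all $z_1,z_2\in\Lambda$;
\item $v_{z_1}/v_{z_2}$ has a limit in $\R\setminus\{0\}$ for all $z_1,z_2\in\Lambda$;
\item $\int_a^x|v_{z_1}u_{z_2}|r\,dt<\infty$ for all $z_1,z_2\in\Lambda$ and $x\in(a,b)$;
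\item Hypothesis \ref{HypTrace} holds.
\end{enumerate}
They imply $\Lambda=\R$. In each of $(ii)$--$(iv)$ it suffices to consider one pair $z_1\neq z_2$.
\end{theorem}

\begin{proof}
Fix $z_1,z_2\in\Lambda$. By \eqref{Lagrange},
\begin{equation}\label{Wprime}
W(v_{z_2},u_{z_1})'=(z_2-z_1)\,v_{z_2}u_{z_1}r ,
\end{equation}
and the right-hand side does not change sign near $a$. So this Wronskian has a limit in $[-\infty,\infty]$, and Lemma \ref{LemRatio} shows that $(ii)$, $(iii)$ and $(iv)$ are equivalent for each fixed pair $z_1,z_2$.

\smallskip
$(i)\Rightarrow(ii)$--$(v)$: Let $\lambda$ be as in $(i)$ and let $z\in\R$. Lemma \ref{LemHW} with the constant $V=\lambda-z$ shows that $z\in\Lambda$ and that $u_z/u_\lambda$ and $v_z/v_\lambda$ have finite nonzero limits. This gives $\Lambda=\R$ and $(ii)$--$(v)$.

\smallskip
$(ii)$--$(iv)$ for one pair $z_1\neq z_2$ $\Rightarrow(i)$: By $(iii)$ and \eqref{Wprime}, the function $v_{z_2}u_{z_1}r$ is integrable near $a$. By $(iv)$, so is $v_{z_1}u_{z_1}r$. Since $\Lambda$ contains a half-line and $(v)\Rightarrow(i)$ is obvious, $(i)$--$(v)$ are equivalent.

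\smallskip
$(i)\Rightarrow(vi)$: Take $\lambda$ as in $(i)$ and $v$ as in \eqref{Dirichlet}. By Lemma \ref{LemK} with $\alpha=a$, the operator $G=K^*K$ is nonnegative and trace class in $L^2_r$. As $u\in L^2_r$, Lemma \ref{LemG}\,$(ii)$ gives $(\tau-\lambda)Gf=f$ for all $f\in L^2_r$. Thus $G$ is injective, and $T=\lambda+G^{-1}$ is a self-adjoint restriction of the maximal operator. It satisfies $T\geq\lambda$ and $(T-\lambda)^{-1}=G$, so $(vi)$ follows from \ref{F2}.

\smallskip
$(vi)\Rightarrow(i)$: Take $\lambda\in\Lambda$ and $v$ as in \eqref{Dirichlet}. We may assume $v\notin L^2_r$, since otherwise $(i)$ is clear. Then $a$ is limit point, and the condition $f(c)=0$ defines a self-adjoint realization $T$. An eigenfunction of $T$ for $\lambda$ would be a multiple of $v$, so there is none. Hence by $(vi)$, $R=(T-\lambda)^{-1}$ exists and is trace class.

Let $\alpha\in(a,c)$ and $f=\chi_\alpha f\in L^2_r$. The difference $Rf-Gf$ solves $\tau y=\lambda y$ and vanishes at $c$, so it equals $\kappa v$ for a constant $\kappa$. Then $Rf=(\kappa+o(1))v$ by Lemma \ref{LemG}\,$(ii)$, and $Rf\in L^2_r$ forces $\kappa=0$. Lemma \ref{LemK} now yields
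\[
\int_\alpha^cuvr\,dt=\Tr(\chi_\alpha R\chi_\alpha)\leq\Tr|R| .
\]
Letting $\alpha\to a^+$ gives $(i)$.
\end{proof}

In particular, if Hypothesis \ref{HypInt} holds for one real $\lambda$, then it holds for all.

\section{The index as a moment condition}\label{SectIndex}

Assume Hypothesis \ref{HypInt}. Fix $\lambda\in\R$ and an admissible $(u,v,c)$, and put $\rho=\int_a^cuvr\,dt$. Lemma \ref{LemG} gives
\begin{equation}\label{bounds}
Gu\leq\rho u,\qquad Gv\leq\rho v .
\end{equation}
For real $z$, let $\varphi(z,\cdot\,)$ be the solution of $\tau y=zy$ with $\varphi(z,\cdot\,)\sim u$. It exists by Lemma \ref{LemHW}, and it is principal and unique by \ref{F1}. For real $z$ near $\lambda$, let $\theta(z,\cdot\,)$ be real solutions with $W(\theta(z,\cdot\,),\varphi(z,\cdot\,))=1$ that are analytic in $z$ for all $x$ near $a$:
\[
\theta(z,x)=\sum_{n\geq0}\theta_n(x)(z-\lambda)^n .
\]
One such family is the series $\sum_n(z-\lambda)^nG^nv$ from the proof of Lemma \ref{LemHW}.

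\begin{definition}\label{DefIndex}
The \emph{regularization index} $\ell_a$ is the least $n\in\N_0$ for which $|\theta_{n+1}|/u$ does not tend to $\infty$. If there is no such $n$, then $\ell_a=\infty$.
\end{definition}

\begin{remark}
This is \cite[Def.~5.1]{PS}, where $\theta$ is required to be entire and $\varphi$ is given by a Born series starting with $\varphi_0=u$. That series is our $\varphi$. Indeed, its recursion has the kernel $u(t)v(x)-v(t)u(x)$, $t<x$, which is bounded in modulus by $v(t)u(x)$. Its $n$th coefficient is therefore bounded by $u(x)\big(\int_a^xuvr\,dt\big)^n$, and its sum is asymptotic to $u$.
\end{remark}

The next proposition expresses the index through the moments
\[
\mu_n=\int_a^cv\,(G^nv)\,r\,dt\in(0,\infty],\qquad n\in\N_0 .
\]
Since the moments do not involve $\theta$, it also shows that the choice of $\theta$ is irrelevant.

\begin{proposition}\label{PropMoments}
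For every admissible $(u,v,c)$ and every $n\in\N_0$,
\begin{equation}\label{thetan}
\theta_n=G^nv+O(u),
\end{equation}
and $\mu_n<\infty$ if and only if $n\geq\ell_a$.
\end{proposition}

\begin{proof}
Let $\zeta=z-\lambda$ be real and small, with $|\zeta|\rho<1$, and write $\theta=\theta(z,\cdot\,)$. By Lemma \ref{LemRatio}\,$(i)$ we have $\theta\sim v$, so $|\theta|\leq C(u+v)$ on $(a,c)$. By Lemma \ref{LemG}\,$(ii)$, the function $\theta-\zeta G\theta$ solves $\tau y=\lambda y$ and is asymptotic to $v$. Hence it equals $v+A(z)u$ for some number $A(z)$. We iterate this identity. The remainder $\zeta^NG^N\theta$ tends to zero as $N\to\infty$ by \eqref{bounds}, so
\[
\theta(z,\cdot\,)=\sum_{n\geq0}\zeta^nG^nv+A(z)\sum_{n\geq0}\zeta^nG^nu .
\]
Evaluating at one point near $a$ shows that $A$ is analytic at $\lambda$, because the last sum is positive there for $\zeta=0$. If $A_j$ are its Taylor coefficients, then $\theta_n=G^nv+\sum_{j=0}^nA_jG^{n-j}u$, and \eqref{thetan} follows from \eqref{bounds}.

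By Lemma \ref{LemG}\,$(i)$, the quotient $G^{n+1}v/u$ tends to $\mu_n$. In view of \eqref{thetan}, $|\theta_{n+1}|/u\to\infty$ if and only if $\mu_n=\infty$. Finally, $\mu_{n+1}\leq\rho\mu_n$ by \eqref{bounds}, so all moments after a finite one are finite.
\end{proof}

\begin{theorem}\label{ThmLC}
Assume Hypotheses \ref{HypCoef} and \ref{HypInt}. Then $\ell_a=0$ if and only if $\tau$ is limit circle at $a$.
\end{theorem}

\begin{proof}
Both statements say that $\mu_0=\int_a^cv^2r\,dt$ is finite.
\end{proof}

\begin{theorem}\label{ThmPer}
Assume Hypotheses \ref{HypCoef} and \ref{HypInt}. Let $q_0\in L^1_{loc}((a,b))$ be real-valued, with $uvq_0$ integrable near $a$. Then $\tau+q_0/r$ satisfies Hypothesis \ref{HypInt} and has the same index at $a$ as $\tau$. Moreover, the index does not depend on $\lambda$.
\end{theorem}

\begin{proof}
Take $(\widetilde u,\widetilde v)$ from Lemma \ref{LemHW} with $V=q_0/r$. Choose $c$ so that $u,v,\widetilde u,\widetilde v$ are positive on $(a,c]$. On this interval $\widetilde u/u$ and $\widetilde v/v$ lie between $C^{-1}$ and $C$ for some $C\geq1$. Thus $\widetilde u\widetilde vr$ is integrable, the two kernels differ by a factor of at most $C^2$, and the $n$th moments differ by a factor of at most $C^{2n+2}$. By Proposition \ref{PropMoments}, the two indices computed at $\lambda$ agree. For $q_0=(\lambda-z)r$ this says that the indices of $\tau$ computed at $z$ and at $\lambda$ agree.
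\end{proof}

The moments also decide which $\theta_n$ are square integrable. The outcome is the one predicted after Remark~6.6 of \cite{PS}.

\begin{corollary}\label{CorL2}
The function $\theta_m\theta_nr$ is integrable near $a$ if and only if $m+n\geq\ell_a$. In particular, if $\ell_a<\infty$, then $\theta_n^2r$ is integrable near $a$ if and only if $n\geq\lfloor(\ell_a+1)/2\rfloor$.
\end{corollary}

\begin{proof}
By \eqref{thetan} and \eqref{bounds}, $\theta_m\theta_n=(G^mv)(G^nv)+O(uv)$. Since the kernel is symmetric and positive, Tonelli's theorem gives $\int_a^c(G^mv)(G^nv)r\,dt=\mu_{m+n}$.
\end{proof}

\section{Darboux transforms and regularization}\label{SectDarboux}

As in \cite{PS}, we now take $p=r=1$. A \emph{seed function} is a solution $\psi$ of $\tau y=\lambda y$, $\lambda\in\R$, that is positive on $(a,b)$. The associated \emph{Darboux transform} is
\[
\widehat\tau=-\frac{d^2}{dx^2}+q-2\Big(\frac{\psi'}{\psi}\Big)' .
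\]
From $q-\lambda=(\psi'/\psi)'+(\psi'/\psi)^2$ one sees that $1/\psi$ solves $\widehat\tau y=\lambda y$. The Darboux transform of $\widehat\tau$ with seed function $1/\psi$ is $\tau$ again. Objects belonging to $\widehat\tau$ carry a hat.

\begin{theorem}\label{ThmDarboux}
Hypothesis \ref{HypInt} holds for $\tau$ if and only if it holds for $\widehat\tau$. In that case, with $\infty\pm1=\infty$,
\[
\widehat\ell_a=\begin{cases}\ell_a+1,&\text{if $\psi$ is principal at $a$},\\[1mm]
\max\{\ell_a-1,0\},&\text{if $\psi$ is nonprincipal at $a$}.\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorems \ref{TFAE} and \ref{ThmPer} we may work at the value $\lambda$ of the seed function. Write $L^2=L^2((a,c);dx)$. By \ref{F1}, $\psi$ is principal for $\tau$ if and only if $1/\psi\notin L^2$, and $1/\psi$ is principal for $\widehat\tau$ if and only if $\psi\notin L^2$.

\smallskip\noindent
\textbf{Case 1: $\psi\in L^2$ and $1/\psi\notin L^2$.} Put $u=\psi$ and define $v$, $k$ and $K$ as in \eqref{Dirichlet} and \eqref{DefK}. We let $K$ and the transposed operator $K^*f(x)=u(x)\int_x^c(f/u)\,dt$ act on nonnegative functions, so that Tonelli's theorem applies whether or not the integrals are finite. The functions
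\[
\widehat u(x)=\frac1{u(x)}\int_a^xu^2\,dt,\qquad \widehat v=\frac1u
\]
form a normalized pair for $\widehat\tau$ by reduction of order, and $(\widehat u,\widehat v,c)$ is admissible. The corresponding kernel is
\[
\widehat G(x,t)=\frac1{u(x)u(t)}\int_a^{\min\{x,t\}}u^2\,d\eta=\int_a^ck(x,\eta)k(t,\eta)\,d\eta .
\]
Together with \eqref{factor} and \eqref{Dirichlet}, this reads
\[
G=K^*K,\qquad \widehat G=KK^*,\qquad v=K^*\widehat v .
\]
Thus $\int_a^cuv\,dx$ and $\int_a^c\widehat u\,\widehat v\,dx$ both equal $\iint k^2$, which proves the first claim. Furthermore, $\widehat\mu_0=\int_a^cu^{-2}dx=\infty$ and, with $\langle f,g\rangle=\int_a^cfg\,dx$,
\[
\widehat\mu_{n+1}=\big\langle\widehat v,(KK^*)^{n+1}\widehat v\big\rangle=\big\langle K^*\widehat v,(K^*K)^nK^*\widehat v\big\rangle=\mu_n .
\]
Proposition \ref{PropMoments} gives $\widehat\ell_a=\ell_a+1$.

\smallskip\noindent
\textbf{Case 2: $\psi\notin L^2$ and $1/\psi\in L^2$.} This is Case 1 with $\tau$ and $\widehat\tau$ interchanged. Here $\psi$ is nonprincipal and $\ell_a=\widehat\ell_a+1$.

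\smallskip\noindent
\textbf{Case 3: $\psi\in L^2$ and $1/\psi\in L^2$.} Both functions are square integrable nonprincipal solutions. So both expressions satisfy Hypothesis \ref{HypInt} and are limit circle, and $\ell_a=\widehat\ell_a=0$.

\smallskip\noindent
\textbf{Case 4: $\psi\notin L^2$ and $1/\psi\notin L^2$.} Both functions are principal solutions that are not square integrable. So Hypothesis \ref{HypInt} fails for both expressions.
\end{proof}

For the last result we need one more standard fact. An expression that is nonoscillatory at both endpoints is bounded below, and therefore has a seed function for some $\lambda$ (see \cite{NZ} and \cite[Cor.~2.4]{GST}).

\begin{theorem}\label{ThmReg}
Let $\tau=-d^2/dx^2+q$ be nonoscillatory at both endpoints.
\begin{enumerate}
\item Finitely many Darboux transforms can make $\tau$ limit circle at $a$ if and only if Hypothesis \ref{HypInt} holds and $\ell_a<\infty$. The least number of transforms is then $\ell_a$, and it is attained with seed functions that are nonprincipal at $a$.
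\item Finitely many Darboux transforms can make $\tau$ limit circle at both endpoints if and only if Hypothesis \ref{HypInt} holds at both endpoints and $\ell_a,\ell_b<\infty$. The least number is then $\max\{\ell_a,\ell_b\}$, and it is attained with seed functions that are nonprincipal at both endpoints.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $N$ transforms lead to an expression that is limit circle at $a$. This expression has a positive solution, so it satisfies Hypothesis \ref{HypInt}, and its index is $0$. Applying Theorem \ref{ThmDarboux} $N$ times shows that $\tau$ satisfies Hypothesis \ref{HypInt} and that $\ell_a\leq N$. The same applies at $b$.

Conversely, by Theorem \ref{ThmDarboux} a nonprincipal seed function lowers a finite positive index by one and leaves the index $0$ unchanged. It remains to see that seed functions nonprincipal at both endpoints exist at every step. At every step there is some seed function $\psi_0$, say for $\lambda_0$: initially by the fact quoted above, and afterwards the reciprocal of the previous one. Take $\lambda<\lambda_0$, and let $\psi=h\psi_0$ solve the equation at $\lambda$ with $h(c)=1$ and $h'(c)=0$. Then
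\[
(\psi_0^2h')'=(\lambda_0-\lambda)\psi_0^2h .
\]
Hence $h'$ has the sign of $x-c$, we have $h\geq1$ on $(a,b)$, and $|\psi_0^2h'|\geq\delta>0$ near each endpoint. There $\psi^{-2}\leq\delta^{-1}|(1/h)'|$, which is integrable because $1/h$ is monotone and bounded. So $\psi$ is positive and nonprincipal at both endpoints.
\end{proof}

\end{document}
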